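# The degree threshold for $k$ nested cycles is $3^k$, up to a polynomial factor

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $g(k)$ be the average degree needed to force $k$ edge-disjoint cycles with nested vertex sets and compatible cyclic orders. Ai, Gutin and Hao recently proved Thomassen's conjecture that $g(k)$ is finite. We prove that $4\cdot3^{k-1}-2\le g(k)\le k^{O(1)}3^k$. We also show that average degree polynomial in $k$ suffices when the girth is at least a polynomial in $k$.

## 1. Introduction

A **$k$-nest** is a sequence of pairwise edge-disjoint cycles $C_1,\dots,C_k$ such that, for each $i<k$, the cycle $C_{i+1}$ visits all vertices of $C_i$ in their cyclic order on $C_i$. These are also called nested cycles without geometric crossings. Let $g(k)$ be the infimum of those $d$ for which every graph of average degree at least $d$ contains a $k$-nest.

Gil Fernández, Kim, Kim and Liu [GKKL] proved that $g(2)$ is finite, answering a question of Erdős. Thomassen conjectured that every $g(k)$ is finite; see [M, Conjecture 7.1]. For fixed $k\ge3$ and $n$-vertex graphs, Xu, Zeng and Zhang [XZZ] showed that average degree $O_k((\log n)^{k-1}(\log\log n)^{k-3})$ suffices. Draganić [D] reduced this to $2^{O_k(\log^*n)}$.

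The best previous result is due to Ai, Gutin and Hao [AGH], who proved the conjecture. Their theorem gives no explicit dependence on $k$, and the density thresholds in their induction grow by a factor exponential in $j$ at the $j$th step.

We determine $g(k)$ up to a polynomial factor.

**Theorem 1.** There is an absolute constant $C$ such that, for every $k\ge2$,
$$4\cdot3^{k-1}-2\;\le\; g(k)\;\le\; k^C\,3^k .$$

In particular $g(k)^{1/k}\to3$. Every graph of average degree $d$ therefore contains a nest of $\log_3d-O(\log\log d)$ cycles, and more than $\log_3d+O(1)$ cannot be guaranteed. The proof also shows that the exponential growth is caused only by small dense subgraphs.

**Theorem 2.** There is an absolute constant $C$ such that, for every $k\ge2$, every graph whose average degree and girth are both at least $k^C$ contains a $k$-nest.

**Proof of the lower bound.** In a nest, the vertices of $C_i$ cut $C_{i+1}$ into $|C_i|$ arcs. Each arc joins the ends of an edge of $C_i$ and is not that edge. In a bipartite graph each arc thus has length at least $3$, so $|C_k|\ge4\cdot3^{k-1}$. Hence $K_{s,n}$ has no $k$-nest when $s=2\cdot3^{k-1}-1$. Its average degree tends to $2s$ as $n\to\infty$. ∎

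The upper bounds follow from three propositions. The **density** of a graph $G$ is $e(G)/|G|$, half its average degree. Logarithms have base $2$.

**Proposition A.** Let $k$ be large and $a\ge k^{20}$. Every graph of density at least $2a$ contains a $k$-nest, or a subgraph with maximum degree at most $k^{10}a$ and density at least $k^{-10}a$.

**Proposition B.** Let $k$ be large and $2\le\Delta\le4^k$. Every graph with maximum degree at most $\Delta$ and density at least $\Delta/k^{20}$ contains a $k$-nest, or a subgraph with at most $2^{k^{3000}}$ vertices and density at least $\Delta/k^{3000}$.

**Proposition C.** Let $A\ge2$ be an integer, let $k$ be large in terms of $A$, and put $\Delta=k^{10^6A}3^k$. Every graph with at most $2^{k^A}$ vertices, maximum degree at most $\Delta$ and density at least $\Delta/k^A$ contains a $k$-nest.

**Deduction of the upper bounds.** A nest contains all smaller nests, so by increasing $C$ we may assume that $k$ is large. For Theorem 1, take $A=3000$, $\Delta=k^{10^6A}3^k$ and $a=\Delta/k^{10}$, and apply the three propositions in turn.

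For Theorem 2, apply Propositions A and B with $\Delta=k^{3001}$ and $a=\Delta/k^{10}$. A graph with $n$ vertices and density at least $3$ has a cycle of length at most $2\log n+3$. So girth at least $k^{3001}$ excludes the second outcome of Proposition B. ∎

**Methods and credit.** Proposition A follows the scheme of [AGH]: find the inner cycles in a smallest dense piece, keep a reservoir, and grow private trees in it. Such trees are also central in [D]. We show that, when there is no dense almost regular subgraph, each step costs only a factor $1+O(1/k)$.

Proposition B builds the nest from straightened random walks. Proposition C, which produces the base $3$, alternates many layers of short cycles with occasional long paths. It uses the blocking-set argument of Bodwin and Patel [BP]. It also finds disjoint paths through hypergraph matchings, as in [BM].

Throughout, $k$ is sufficiently large. We have not optimised the constants.

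## 2. Tools

For a vertex set $U$, let $\Gamma(U)$ be the set of vertices with a neighbour in $U$, and put $N(U)=\Gamma(U)\setminus U$. Let $\partial U$ be the set of edges with exactly one end in $U$. The ball of radius $r$ about $v$ is $B(v,r)$.

A **$j$-arch** on an edge $xy$ is a sequence of $x$–$y$ paths $Q_0=xy,Q_1,\dots,Q_j$, where $Q_{i+1}$ arises from $Q_i$ by replacing every edge with a path of length at least $2$. Its **interior** is $V(Q_j)\setminus\{x,y\}$.

Arches on the edges of a path or cycle $Q$ are **compatible** if their interiors are disjoint from each other and from $Q$. Compatible $(k-1)$-arches on all edges of a cycle give a $k$-nest, since every edge of a new layer has an end outside the earlier layers. In particular, two $k$-arches with disjoint interiors on one edge give a $k$-nest.

We use four known results.

**Tree embedding** (Friedman–Pippenger [FP]; a special case of the extension theorem in [DKN]). Let $X\subseteq V(G)$, and suppose $|\Gamma(Y)\setminus X|\ge6|Y|$ whenever $|Y|\le2s$. Consider a forest with fewer than $s$ vertices and maximum degree at most $3$, obtained from the edgeless graph on $X$ by successively adding leaves. Then it has an embedding in $G$ fixing $X$.

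**Haxell's theorem** [H]. Let $\mathcal H_1,\dots,\mathcal H_N$ be families of nonempty sets of size at most $r$. Suppose that for every nonempty $I\subseteq[N]$ and every set $W$ with $|W|\le2r|I|$, some member of $\bigcup_{i\in I}\mathcal H_i$ avoids $W$. Then there are pairwise disjoint sets $H_i\in\mathcal H_i$, $i\in[N]$.

**Local lemma** (see [HSS]; take the weight of each bad event to be twice its probability). Consider finitely many independent variables and bad events, each event depending on at most two variables. Suppose that, for each variable, the probabilities of the bad events involving it sum to at most $\eta\le1/8$. Then with positive probability no bad event occurs. Conditioning on this multiplies the probability of any event determined by one variable by at most $1/(1-2\eta)$.

**Cheeger inequalities** (see [C]). Let $S$ be the normalised adjacency matrix of a graph, with entry $(\deg u\deg v)^{-1/2}$ for each edge $uv$. Write $\operatorname{vol}$ for the sum of degrees.

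- If $|\partial U'|\ge\phi\operatorname{vol}(U')$ for all $U'\subseteq U$, then the principal submatrix $S_U$ has norm at most $1-\phi^2/2$.
- If $|\partial U|\ge\phi\min\{\operatorname{vol}(U),\operatorname{vol}(V\setminus U)\}$ for all $U$, then the second eigenvalue of $S$ is at most $1-\phi^2/2$.

We also need a version of the Komlós–Szemerédi expander lemma [KS]. The proof follows the one in [AGH].

**Lemma 3.** Let $0<\varepsilon\le1/2$. Every graph of density at least $c>0$ has a subgraph $G$, on $n$ vertices say, with the following properties.

(a) Every $U\subseteq V(G)$ meets at least $(1-\varepsilon)c|U|$ edges.

(b) If $1\le u=|U|\le n/2$, then
$$|\partial U|\ge\frac{\varepsilon cu}{4\log^2(4u)}\qquad\text{and}\qquad|N(U)|\ge\frac{\varepsilon u}{8\log^2(4u)}.$$

(c) If also $\log(2u)\le\frac12\log n$, then $|\partial U|\ge\frac17\varepsilon cu(\log2u)^{-1/4}$.

*Proof.* For $x\ge1$ put $\psi(x)=1-\varepsilon(\log2x)^{-1/4}$ and $\Psi(x)=x\psi(x)$, and put $\Psi(0)=0$. Then $\psi$ is increasing, $1-\varepsilon\le\psi\le1$, and $\Psi'\le2$. Choose a nonempty subgraph $G$ of least order $n$ with $e(G)\ge c\Psi(n)$.

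By minimality, a set $U$ of size $u\ge1$ meets at least $c(\Psi(n)-\Psi(n-u))\ge cu\psi(n)$ edges. This gives (a).

Let $u\le n/2$ and put $\xi=\psi(n)-\psi(u)$. Since $U$ spans at most $cu\psi(u)$ edges, $|\partial U|\ge cu\xi$. If $U\cup N(U)\neq V(G)$, minimality gives
$$u\psi(n)\le\Psi(u+|N(U)|)\le u\psi(u)+2|N(U)|,$$
so $|N(U)|\ge u\xi/2$. Otherwise $|N(U)|\ge u$. Finally, $\xi\ge\psi(2u)-\psi(u)\ge\varepsilon/(4\log^2(4u))$, and in case (c) we have $\xi\ge\varepsilon(1-2^{-1/4})(\log2u)^{-1/4}$. ∎

## 3. Proof of Proposition A

Let $G_0$ have density at least $2a$, and assume that

$$\text{every subgraph of }G_0\text{ with maximum degree at most }k^{10}a\text{ has density less than }k^{-10}a.\tag{1}$$

**Lemma 4.** If $H\subseteq G_0$ has density at least $b$, where $a/2\le b\le2a$, then $H$ has a subgraph with at most $|H|/10$ vertices and density at least $(1-k^{-9})b$.

*Proof.* Put $h=|H|$ and delete edges until $e(H)=\lceil bh\rceil\le3ah$. The set $Z$ of vertices of degree above $k^{10}a$ has size at most $6k^{-10}h$. By (1), at least $(1-2k^{-10})bh$ edges meet $Z$.

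Split $V(H)\setminus Z$ into $20$ nearly equal parts. Some part, together with $Z$, spans at least $(1-2k^{-10})bh/20$ edges. This union has at most $h/20+1+6k^{-10}h\le(1+140k^{-10})h/20$ vertices. ∎

Put $a_j=(1+j/k)a$. We prove the following by induction on $j\le k$. The case $j=k$ gives the proposition.

> Every $F\subseteq G_0$ of density at least $a_j$ contains a $j$-nest with $|C_j|\le(\log|F|)^{6j}$.

For $j=1$, take a shortest cycle. Now let $j<k$, and let $F$ have density at least $a_{j+1}$. Apply Lemma 3 with $c=a_{j+1}$ and $\varepsilon=1/(10k)$ to obtain $G\subseteq F$ on $n$ vertices.

Every vertex set $U$ of $G$ meets at least $(a_j+8\varepsilon a)|U|$ edges. By Hall's theorem, we can assign $\lceil a_j+7\varepsilon a\rceil\le2a$ incident edges to each vertex, with no edge assigned twice.

Put $b=a_j+5\varepsilon a$, and let $m$ be the least order of a subgraph of $G$ with density at least $b$. Applying Lemma 4 to that subgraph $k^2$ times shows that $m\ge2^{k^2}$.

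**Step 1: small sets expand.** We claim that
$$|N(Y)|\ge k^8|Y|\qquad\text{whenever }|Y|\le m/2.\tag{2}$$
Consider the edges assigned to vertices of $Y$. Let $Z$ be the set of vertices outside $Y$ that meet more than $k^{10}a$ of them. Then $|Z|\le2k^{-10}|Y|$. By the choice of $m$, the set $Y\cup Z$ spans at most $b|Y\cup Z|\le(b+\varepsilon a)|Y|$ edges.

So at least $\varepsilon a|Y|$ of these assigned edges join $Y$ to $N(Y)\setminus Z$. They form a graph of maximum degree at most $k^{10}a$. By (1), $\varepsilon|Y|\le k^{-10}(|Y|+|N(Y)|)$, which gives (2).

**Step 2: a reservoir.** By Lemma 4 there is $H\subseteq G$ with $|H|\le m/10$ and density at least $a_j+4\varepsilon a$. Choose a maximal set $R\subseteq V(G)\setminus V(H)$ with $|R|\le m/2$ and $|N(R)\setminus V(H)|\le12|R|$. By (2), $|R|\le|H|$.

Put $V_0=V(H)\cup R$. By the maximality of $R$, every $Y\subseteq V(G)\setminus V_0$ with $|Y|\le m/4$ satisfies $|N(Y)\setminus V_0|\ge12|Y|$.

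By (2) and Hall's theorem, we can give each vertex of $V_0$ a set of $12k^2$ of its neighbours, with these sets pairwise disjoint. Colour $V(G)$ with $k^2$ colours so that each of these sets contains every colour $12$ times. Some colour class meets at most $2e(H)/k^2$ edges of $H$. Deleting it from $H$ leaves a graph $H'$ of density at least $a_j$. For every $Y\subseteq V(G)$ with $|Y|\le m/4$,
$$|\Gamma(Y)\setminus V(H')|\ge12\max\{|Y\cap V_0|,|Y\setminus V_0|\}\ge6|Y|.\tag{3}$$

**Step 3: private trees.** Take a $j$-nest in $H'$ from the induction hypothesis. Put $X=V(C_j)$, $q=|X|$ and $h=\lfloor(\log m)/4\rfloor$. Since $m\ge2^{k^2}$, we have $q\le(\log m)^{6k}\le2^{h/4}$.

By (3), the tree embedding theorem applies in $G-(V(H')\setminus X)$. It gives $2q$ disjoint complete binary trees of depth $2h$ outside $X$, with each vertex of $X$ joined to the roots of its own two trees. Give each edge $xy$ of $C_j$ one tree at $x$ and one at $y$, using every tree once.

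Let $W$ consist of $X$ and all tree vertices of depth less than $h$. Then $|W|\le3\cdot2^{5h/4}$. For $e\in E(C_j)$, let $\mathcal P_e$ be the set of paths in $G$ that join the roots of the two trees of $e$, have length at most $\log^5n$, and meet $W$ only within those two trees.

**Step 4: light paths.** Let $w:V(G)\to[0,\infty)$ vanish on $W$ and satisfy $\|w\|_2\le1$. We claim that some path in $\mathcal P_e$ has total weight at most $18\cdot2^{-h/2}$.

In either tree of $e$, Cauchy–Schwarz bounds the average weight of a root-to-leaf path by $\sum_{i\ge h}2^{-i/2}\le4\cdot2^{-h/2}$. So there is a set $U_0$ of at least $4^h/2$ leaves whose paths have weight at most $8\cdot2^{-h/2}$.

While $u_t=|U_t|\le n/2$, form $U_{t+1}$ by adding to $U_t$ all vertices of $N(U_t)\setminus W$ of weight at most $u_t^{-1/3}$. At most $u_t^{2/3}$ vertices have larger weight, and $|W|\le u_t^{2/3}$. As $\log u_t\ge k^2/3$, Lemma 3(b) gives
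$$u_{t+1}\ge(1+\log^{-3}u_t)\,u_t .$$
Hence only $O(i^3)$ of the $u_t$ lie in $[2^i,2^{i+1})$. The process therefore stops after $O(\log^4n)$ steps, and
$$\sum_tu_t^{-1/3}=O(h^32^{-2h/3})\le2^{-h/2}.$$
The final sets grown from the two trees intersect. This gives a walk between the roots, and the walk contains the claimed path.

**Step 5: disjoint paths.** Let $p_e$ be the point of least Euclidean norm in the convex hull of the indicator vectors of the sets $V(Q)\setminus W$, for $Q\in\mathcal P_e$. Each of these vectors has inner product at least $\|p_e\|_2^2$ with $p_e$. If $p_e\ne0$, apply Step 4 with $w=p_e/\|p_e\|_2$. In all cases we get $\|p_e\|_2\le18\cdot2^{-h/2}$.

Independently for each $e$, choose a random path in $\mathcal P_e$ that contains each $v\notin W$ with probability $p_e(v)$. Two chosen paths can meet only outside $W$. The expected number of intersections is at most
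$$\sum_{e\ne f}\langle p_e,p_f\rangle\le324\,q^2\,2^{-h}<1.$$
So the paths can be chosen disjoint. With the edges joining $X$ to the roots, they form a cycle $C_{j+1}$ that visits $X$ in the correct order and has no edge inside $X$. Its length is at most $q(\log^5n+2)\le(\log|F|)^{6(j+1)}$. This completes the induction. ∎

## 4. Proof of Proposition B

Assume that every subgraph on at most $2^{k^{3000}}$ vertices has density less than $\Delta/k^{3000}$. Pass to a bipartite subgraph with at least half the edges, and apply Lemma 3 with $c=\Delta/(2k^{20})$ and $\varepsilon=1/2$.

We obtain a connected bipartite graph $G$ whose density and minimum degree are at least $\Delta/k^{21}$. In particular, its order $n$ exceeds $2^{k^{3000}}$. Let $P$ be the transition matrix of simple random walk on $G$, and put
$$\theta(t)=\max_{x,y}P^t(x,y),\qquad T=\lceil\log^6n\rceil,\qquad\mathcal G=\sum_{t=1}^{2T}P^t .$$

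### 4.1 Random walk estimates

**Lemma 5.**

(a) $\theta(t)\le k^{-1000t}$ for $1\le t\le k^{1000}$.

(b) $\theta(t)\le2^{-t^{1/50}}$ for $1\le t\le\log^7n$.

(c) For every edge $xy$, the distributions $P^T(x,\cdot)$ and $P^{T-1}(y,\cdot)$ have total variation distance at most $1/4$.

*Proof.* Let $S$ be the normalised adjacency matrix. Degrees differ by a factor of at most $k^{21}$, so
$$P^t(x,y)\le k^{11}\|S_U\|^t,\qquad\text{where }U=B(x,t).$$
Also $|U|\le\Delta^{t+1}\le2^{2k(t+1)}$.

(a) Here $|U|\le2^{k^{3000}}$. So $G[U]$ has degeneracy at most $2\Delta/k^{3000}$, and hence an orientation with all outdegrees at most this value. The norm of a nonnegative matrix is at most the geometric mean of its largest row sum and largest column sum. The adjacency matrix of $G[U]$ therefore has norm at most $3\Delta k^{-1500}$. Thus $\|S_U\|\le3k^{-1479}$, which gives (a).

(b) By (a), we may assume $t>k^{1000}$. Put $t'=\min\{t,\lfloor\sqrt{\log n}\rfloor\}$. Then $t'\ge k^{1000}$ and $t'\ge t^{1/14}/2$. The ball $U=B(x,t')$ satisfies $\log(2|U|)\le3kt'\le\frac12\log n$. By Lemma 3(c), every $U'\subseteq U$ has
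$$|\partial U'|\ge\frac{\Delta|U'|}{28k^{20}(3kt')^{1/4}}\ge(t')^{-1/3}\operatorname{vol}(U').$$
Since $\theta$ is nonincreasing, the first Cheeger inequality gives
$$\theta(t)\le\theta(t')\le k^{11}\exp\bigl(-(t')^{1/3}/2\bigr)\le2^{-t^{1/50}}.$$

(c) By Lemma 3(b), the second Cheeger inequality applies with $\phi=(\log n)^{-2.1}$. The spectrum is symmetric, so apart from the simple eigenvalues $\pm1$, every eigenvalue $\lambda$ has $|\lambda|^{T-1}\le n^{-10}$. Both distributions are thus within $1/8$ of the degree-proportional distribution on the same side of $G$. ∎

### 4.2 Straightening a walk

Call a path or cycle $Q$ **thin** if $|V(Q)\cap B(v,r)|\le(kr)^{160}$ for all vertices $v$ and integers $r\ge1$. A long random walk need not be thin, since it occasionally lingers. The next lemma repairs all such places and leaves the walk only near them. Put $\gamma=3\cdot4^{150}$.

**Lemma 6.** For every walk $W=w_0\cdots w_N$ there is a $w_0$–$w_N$ path $Q$ with the following properties.

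(a) Every ball of radius $r$ contains at most $(2r+1)(1+2kr)^{150}$ vertices of $Q$.

(b) For every $v\in V(Q)\setminus V(W)$, there are an integer $R\ge1$ and times $s,t$ with $t-s\ge(kR)^{150}$ and $w_s,w_t\in B(v,3\gamma R)$.

*Proof.* Let $\rho(v)$ be the distance from $v$ to $V(W)$, and give $v$ the cost $(1+k\rho(v))^{150}$. Let $Q$ be a $w_0$–$w_N$ path of least total cost.

(a) Costs within a ball of radius $r$ differ by a factor of at most $(1+2kr)^{150}$. The first and last vertices of $Q$ in the ball can be joined inside it using at most $2r+1$ vertices. Minimality gives (a).

(b) Choose $z\in V(Q)$ maximising $\rho(z)-\operatorname{dist}(v,z)/\gamma$, and put $R=\rho(z)$. Then $R\ge1$ and $\operatorname{dist}(v,z)\le\gamma R$. Moreover, every $z'\in V(Q)$ within distance $\gamma R$ of $z$ has $\rho(z')\le2R$.

Follow $Q$ from $z$ in one direction. Stop at the first vertex with $\rho<R/2$, or after $\gamma R$ steps, whichever comes first. We do stop, because $\rho=0$ at the ends of $Q$. Call the final vertex $z'$.

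A shortest path from $z'$ to $V(W)$ costs no more than the vertices just traversed, counting $z'$ but not $z$. Indeed:

- If $\rho(z')<R/2$, we traversed at least $R-\rho(z')\ge\rho(z')+1$ vertices, each costing at least as much as $z'$. The shortest path has $\rho(z')+1$ vertices, each costing at most as much as $z'$.
- Otherwise we traversed $\gamma R$ vertices, each of cost at least $4^{-150}(1+2kR)^{150}$. The shortest path has at most $3R$ vertices, each of cost at most $(1+2kR)^{150}$.

Do this in both directions. The two shortest paths end at vertices $w_s,w_t\in B(v,3\gamma R)$, where $s\le t$. Replace the traversed part of $Q$ by these two paths and the walk $w_s\cdots w_t$. The cost increases by at most $(t-s)-(1+kR)^{150}$. By minimality this quantity is nonnegative. ∎

**Lemma 7.** For every edge $xy$ there is a random thin $x$–$y$ path of length at least $2$ that contains each $v\notin\{x,y\}$ with probability at most $4\mathcal G(x,v)+4\mathcal G(y,v)$.

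*Proof.* Apply Lemma 6 to a random walk $W$ from $x$ of length $T$ or $T-1$, obtaining a path $Q_x$. We first show that
$$\Pr[v\in Q_x]\le2\mathcal G(x,v)\qquad(v\ne x).\tag{4}$$
Clearly $\Pr[v\in W]\le\mathcal G(x,v)$. Fix $R$ with $(kR)^{150}\le T$, and put $B=B(v,3\gamma R)$. By the Markov property, the probability that times $s,t$ as in Lemma 6(b) exist for this $R$ is at most
$$\Bigl(\sum_{s=0}^{T}\sum_{u\in B}P^s(x,u)\Bigr)\cdot|B|\sum_{t=(kR)^{150}}^{T}\theta(t).$$

Each $u\in B$ has $\sum_{i=0}^{3\gamma R}P^i(u,v)\ge\Delta^{-3\gamma R}$, and $3\gamma R\le T$. So the first factor is at most $(3\gamma R+1)\Delta^{3\gamma R}\mathcal G(x,v)$. By Lemma 5(b), the whole expression is at most $2^{O(kR)-(kR)^3/2}\mathcal G(x,v)$. Summing over $R$ proves (4).

By Lemma 5(c), we can couple a walk of length $T$ from $x$ with a walk of length $T-1$ from $y$ so that their endpoints agree with probability at least $3/4$. Straighten them to $Q_x$ and $Q_y$. By (4) and Lemma 5, each of the events $y\in Q_x$ and $x\in Q_y$ has probability less than $1/8$.

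Condition on the endpoints agreeing and on neither event occurring. This has probability at least $1/2$. Now $Q_x\cup Q_y$ contains an $x$–$y$ path, which is not the edge $xy$. It is thin by Lemma 6(a), and (4) gives the probability bound. ∎

### 4.3 Random arches

For $0\le j\le k-1$, define the nonnegative matrix
$$\kappa_j=(1+1/k)^j\bigl((I+8\mathcal G)^j-I\bigr).$$
We prove the following statement by induction.

> $(*_j)$ Every edge $xy$ has a random $j$-arch whose interior contains each vertex $v$ with probability at most $\kappa_j(x,v)+\kappa_j(y,v)$.

**Lemma 8.** Assume $(*_j)$, and let $Q$ be a thin path or cycle. There is a random compatible choice of $j$-arches on the edges of $Q$, in which the interior of the arch on $uu'$ contains $v$ with probability at most $(1+1/k)(\kappa_j(u,v)+\kappa_j(u',v))$.

*Proof.* Write
$$\mathcal K=(I+8\mathcal G)^{2k}-I=\sum_{t=1}^{4kT}c_tP^t.$$
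Entrywise, $\kappa_j\le3\mathcal K$ and $\kappa_j^2\le9\mathcal K$. Counting the ways to write $t$ as an ordered sum of $2k$ nonnegative integers gives
$$c_t\le\min\{(16k)^t,(16t)^{2k}\}.$$
Since $P^t(u,\cdot)$ is supported on $B(u,t)$ and $Q$ is thin, every vertex $u$ satisfies
$$\sum_{u'\in V(Q)}\mathcal K(u,u')\le\sum_{t=1}^{4kT}c_t\,\theta(t)\,(kt)^{160}\le k^{-100}.\tag{5}$$
Here we used Lemma 5 and $4kT\le\log^7n$. The terms with $t\le k^{1000}$ are at most $k^{-800t}$, and the others are at most $t^{-2}$.

Sample the arches from $(*_j)$ independently. The bad events are that one interior meets $Q$, or that two interiors meet. Reversibility gives $\kappa_j(u',v)\le k^{21}\kappa_j(v,u')$, and hence
$$\sum_v\kappa_j(u,v)\kappa_j(u',v)\le9k^{21}\mathcal K(u,u').$$
By (5), the bad events involving any one arch have total probability at most $(6+36k^{21})k^{-100}\le k^{-2}$. The local lemma completes the proof. ∎

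The statement $(*_0)$ is trivial. Given $(*_j)$ and an edge $xy$, sample a path $Q$ from Lemma 7, and then sample arches on it from Lemma 8. This gives a $(j+1)$-arch on $xy$.

Each of $x,y$ lies in one edge of $Q$, and every other vertex of $Q$ lies in two. So the interior contains $v$ with probability at most $\kappa'(x,v)+\kappa'(y,v)$, where
$$\kappa'=4\mathcal G+(1+1/k)(I+8\mathcal G)\kappa_j\le\kappa_{j+1}.$$
This proves $(*_{j+1})$.

Finally, an edge together with a path from Lemma 7 forms a thin cycle. Lemma 8 gives compatible $(k-1)$-arches on its edges, and hence a $k$-nest. ∎

## 5. Proof of Proposition C

In this section $A\ge2$ is a fixed integer, $L=k^{10A}$, and $\Delta\ge3^k$ is an integer. All graphs have at most $2^{k^A}$ vertices and maximum degree at most $\Delta$. We often use that every fixed power of $L$ is $\Delta^{o(1)}$.

### 5.1 Long paths and short cycles

The **middle edges** of a path are its edges other than the first and last.

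**Lemma 9.** Every graph of density at least $\Delta/k^{4A}$ contains a subgraph $J$, called a **core**, which has at least one edge and the following property.

Let $D$ be a vertex set, $E'$ an edge set, and $x,y$ distinct vertices of $V(J)\cap D$. Suppose that:

- each vertex of $(V(J)\setminus D)\cup\{x,y\}$ has at most $2\Delta/L$ $J$-neighbours in $D$;
- each vertex of $V(J)\setminus D$ meets at most $2\Delta/L$ edges of $E'$.

Then $J$ has an $x$–$y$ path of length between $2$ and $L$, with no inner vertex in $D$ and no middle edge in $E'$.

*Proof.* Lemma 3 with $\varepsilon=1/2$ gives a subgraph $J$ in which $|\partial U|\ge\Delta|U|/(32k^{6A})$ whenever $|U|\le|J|/2$. In particular, $x$ and $y$ have neighbours outside $D$.

In $J-D-E'$, every set $U$ of size at most $|J|/2$ still has at least $k^{-7A}\Delta|U|$ edges leaving it. It therefore has at least $k^{-7A}|U|$ external neighbours. So balls in this graph exceed $|J|/2$ vertices within $O(k^{8A})$ steps, and its diameter is at most $L-2$. ∎

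Given integers $m\ge2$ and $b\ge1$, put $\ell=2m-1$ and $\beta=\ell^b$. A **block** is a $b$-arch in which each step replaces every edge by a path of length at most $\ell$. Its interior has at most $\beta-1$ vertices.

An edge is **$s$-flexible in $F$** if, for every set $U$ of at most $s$ vertices, it has a block in $F$ whose interior avoids $U$.

**Lemma 10.** If $s>\beta$ and $F$ has $h$ vertices, then all but at most $16bs\,h^{1+1/m}$ edges of $F$ are $s$-flexible in $F$.

*Proof.* Put $F_0=F$. Let $F_{i+1}$ consist of the edges $xy$ of $F_i$ with the following property: for every set $U$ of at most $2s$ vertices, $F_i$ has an $x$–$y$ path of length between $2$ and $\ell$ with no inner vertex in $U$. Every edge of $F_b$ is $s$-flexible, since we can build its block greedily, with the $i$th layer in $F_{b-i}$.

Each edge $e$ of $F_i$ outside $F_{i+1}$ has a witnessing set $U_e$, which we may take to avoid the ends of $e$. Following [BP], sample vertices independently with probability $1/(4s)$. Keep such an edge $e$ if both its ends are sampled and no vertex of $U_e$ is. This has probability at least $1/(32s^2)$.

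The kept edges form no cycle of length at most $2m$. By the Moore bound, their number is at most $2h^{1/m}$ times the number of sampled vertices. Taking expectations gives $e(F_i)-e(F_{i+1})\le16s\,h^{1+1/m}$. ∎

### 5.2 The growth process

We maintain a cycle whose edges have nonnegative integer **ranks**. Initially it consists of two copies of one edge, both of rank $k$. Let $S$ denote the vertex set of the current cycle.

An **extension** of an edge $xy$ of rank $j\ge1$ consists of an $x$–$y$ path of length between $2$ and $L$, together with compatible blocks on its middle edges. All its vertices other than $x,y$ must lie outside $S$; we call them **new**. An extension has at most $L\beta$ vertices.

To apply an extension, first shorten each block to its first $b'=\min\{b,j-1\}$ steps. Replace $xy$ by the path, and replace each middle edge by the last layer of its shortened block. Give the first and last edges rank $j-1$, and give the other new edges rank $j-1-b'$.

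If all ranks reach $0$, then by induction every edge that had rank $j$ has received a $j$-arch. The two initial copies then give a $k$-nest.

Put $M_j=\ell^j(3L)^{\lceil j/b\rceil}$. Since $\ell\ge3$,
$$2M_{j-1}+L\ell^{b'}M_{j-1-b'}\le\tfrac23M_j+\tfrac13M_j=M_j.$$
So the sum of $M_{\mathrm{rank}(e)}$ over the edges of the cycle never increases. At all times,
$$|S|\le2\ell^k(3L)^{\lceil k/b\rceil}.\tag{6}$$

### 5.3 Very dense graphs

**Lemma 11.** Suppose $\Delta\ge L^{102}3^k$. Every graph with at most $\Delta^{1.3}$ vertices and density at least $\Delta/k^A$ contains a $k$-nest.

*Proof.* Run the growth process inside a core $J$, with $m=2$ and $b=\lceil k/100\rceil$. Then $\beta\le3\Delta^{0.01}$, and (6) gives $|S|\le2\cdot3^k(3L)^{100}\le\Delta/L$. We show that every edge $xy$ of positive rank has an extension.

Let $E'$ be the set of edges of $J-S$ that are not $L\beta$-flexible in $J-S$. By Lemma 10,
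$$|E'|\le16bL\beta\Delta^{1.95}\le\Delta^{1.97}.$$
Let $D$ consist of $S$ and the vertices meeting at least $\Delta/L$ edges of $E'$. Then $|D|\le2\Delta/L$.

Lemma 9 gives an $x$–$y$ path whose inner vertices avoid $S$ and whose middle edges are $L\beta$-flexible in $J-S$. Choose compatible blocks on them greedily. ∎

### 5.4 The general case

Let $G$ be as in Proposition C, with $n$ vertices, and put $K=L^{73}$. Call a subgraph a **cluster** if its density is at least $\Delta/K$. Put
$$n_1=\Delta^{1.3},\qquad n_m=\Delta^{0.95m}\quad(m\ge2).$$
If some cluster has at most $n_1$ vertices, then Lemma 11, with $730A$ in place of $A$, gives a $k$-nest. Assume there is no such cluster.

**Step 1: choosing a scale.** Repeatedly remove the edges of a cluster of least order, until none remains. Fewer than $n\Delta/K$ edges are left.

Each removed cluster has order in $(n_{m-1},n_m]$ for some $2\le m\le k^A$. Choose $m$ so that the union $F$ of the removed clusters with order in this range has at least $n\Delta/(2k^{2A})$ edges. All edges of $F$ were present when the first of these clusters was removed. Hence
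$$e(F[U])\le|U|\Delta/K\qquad\text{whenever }|U|\le n_{m-1}.\tag{7}$$

With this $m$, let $b$ be least such that $\beta=\ell^b\ge(3L)^{10}$. Then $\beta\le L^{12}$. Put $s=L\beta^2\le L^{25}$. By (6), $|S|\le6L\ell^{1.1k}$ throughout the growth process.

The quantity $3^{0.2}(2m-1)^{1.1}$ equals $3^{1.3}$ for $m=2$, and it is at most $3^{0.95(m-1)}$ for $m\ge3$. Therefore
$$L^{72}|S|\le n_{m-1}\qquad\text{at all times}.\tag{8}$$

Suppose $F'\subseteq F$ has no edge that is $s$-flexible in $F'$. Apply Lemma 10 to its intersection with each of the clusters forming $F$. This shows that $F'$ contains at most a fraction $16bsK\Delta^{-0.05}\le1/L$ of the edges of each. Thus
$$e(F')\le n\Delta/L.\tag{9}$$

**Step 2: assigning blocks evenly.** We construct $F=F_0\supseteq F_1\supseteq\dots\supseteq F_k$.

Given $F_i$, greedily select distinct edges $f$ of $F_i$, each together with $L\beta+1$ blocks on $f$ in $F_i$ whose interiors are disjoint. Let $T^i_f$ be the union of the vertex sets of these blocks, so $|T^i_f|\le s$. We require that no vertex lies in more than $L^{26}\Delta$ of the sets $T^i_f$. Continue as long as possible, and let $E_i$ be the set of selected edges.

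At most $n/L$ vertices attain the bound $L^{26}\Delta$, and they meet at most $n\Delta/L$ edges. The unselected edges avoiding these vertices form a graph with no $s$-flexible edge, since such an edge could still be selected. By (9), $|E_i|\ge e(F_i)-2n\Delta/L$.

Let $F_{i+1}$ be the union of a maximal family of edge-disjoint cores with edges in $E_i$. By Lemma 9, this loses at most $n\Delta/k^{4A}$ further edges. The total loss over $k$ steps is less than $n\Delta/(2k^{2A})$, so $F_k$ has an edge.

**Step 3: an invariant.** For $0\le i<k$ and a vertex set $U$, let $U^{(i)}$ consist of $U$ and all vertices that meet at least $\Delta/L$ edges $f\in E_i$ with $T^i_f\cap U\ne\varnothing$. The bound imposed in Step 2 gives
$$|U^{(i)}|\le|U|+2L^{27}|U|\le L^{28}|U|.\tag{10}$$

For each vertex $x$, define vertex weights
$$w_{i,x}(u)=\frac{\mathbf 1[u\in N_F(x)]}{\Delta}+\frac{\bigl|\{(v,f):v\in N_F(x),\ v\in f\in E_i,\ u\in T^i_f\}\bigr|}{\Delta^2}.$$
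These weights sum to at most $s+1\le L^{26}$, and each is at most $3L^{26}/\Delta$. Write $w_{i,x}(U)$ for their sum over $U$. Every $F$-neighbour of $x$ in $U^{(i)}$ contributes at least $1/(L\Delta)$ to this sum. Hence
$$|N_F(x)\cap U^{(i)}|\le L\Delta\,w_{i,x}(U).\tag{11}$$

Start the growth process from an edge of $F_k$. In each round, extend all edges of positive rank simultaneously. We maintain that, after $r$ rounds,

- every edge of the cycle lies in $F_{k-r}$ and has rank at most $k-r$;
- $w_{i,x}(S)\le(2r+1)L^{-4}$ for all $i$ and $x$.

Both conditions hold for $r=0$, and for $r=k$ they give a $k$-nest. Suppose they hold for some $r<k$, and put $i=k-r-1$. By (11),
$$\text{every vertex has at most }\Delta/L\text{ }F\text{-neighbours in }S^{(i)}.\tag{12}$$

**Step 4: many disjoint extensions.** Make $L^{30}$ copies of each edge of positive rank. We claim that all copies can be given extensions in $F_i$ whose sets of new vertices are pairwise disjoint.

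We use Haxell's theorem, noting that $L\beta\le L^{13}$. Let $I$ be a nonempty set of copies, and let $W$ be a vertex set with $|W|\le2L^{13}|I|$. We must find an extension of a member of $I$ whose new vertices avoid $W$. By (10) and (8), and since $|I|\le L^{30}|S|$,
$$|W^{(i)}|\le2L^{41}|I|\le n_{m-1}/2.$$

Starting with $Z=\varnothing$, repeatedly add to $Z$ a vertex not yet in $Z$ that has at least $\Delta/L$ $F$-neighbours in $W^{(i)}\cup Z$. At every stage, $W^{(i)}\cup Z$ spans at least $|Z|\Delta/(2L)$ edges of $F$. As long as $|Z|\le|W^{(i)}|$, (7) therefore gives $|Z|\le4L|W^{(i)}|/K$.

If $W$ is nonempty, it follows that $|Z|$ never reaches $|W^{(i)}|$. If $W$ is empty, so is $Z$. In both cases the process ends with $|Z|\le8L^{-31}|I|$.

Each vertex is an end of at most $2L^{30}$ copies. So some $xy\in I$ has $x,y\notin Z$. As $xy$ lies in $F_{i+1}$, it lies in a core $J$ with edges in $E_i$. Apply Lemma 9 to $J$ with
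$$D=S^{(i)}\cup W^{(i)}\cup Z,\qquad E'=\{f\in E_i:T^i_f\cap(S\cup W)\ne\varnothing\}.$$
Its first hypothesis follows from (12) and the stopping rule for $Z$. Its second follows from the definitions of $S^{(i)}$ and $W^{(i)}$.

We obtain an $x$–$y$ path whose inner vertices avoid $S\cup W$. Each middle edge has $L\beta+1$ blocks with disjoint interiors, all avoiding $S\cup W$. An extension has at most $L\beta$ vertices, so we can choose compatible blocks greedily. This proves the claim.

**Step 5: restoring the invariant.** For each edge of positive rank, choose one of its $L^{30}$ extensions uniformly and independently, and apply it. The first condition of the invariant then holds for $r+1$.

Fix an index $i'$ and a vertex $x$. The increase in $w_{i',x}(S)$ is a sum of independent variables with values in $[0,3L^{39}/\Delta]$. The extensions have disjoint sets of new vertices, so each vertex is added with probability at most $L^{-30}$. The expected increase is thus at most $L^{26}L^{-30}=L^{-4}$.

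By Chernoff's inequality, the increase exceeds $2L^{-4}$ with probability at most
$$\exp\bigl(-\Delta/(9L^{43})\bigr)<\frac1{kn}.$$
So some choice preserves the second condition for all $i'$ and $x$. This proves Proposition C and completes the proof of Theorem 1. ∎

## 6. The remaining gap

Our argument does not remove the factor $k^C$, since each of the three propositions loses a power of $k$. We conjecture that complete bipartite graphs give the correct order of magnitude, so that $g(k)=\Theta(3^k)$.
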